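# Index Sufficiency and the Dimension of Control Functions in Multinomial Selection Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the selection bias from a choice among three or more sectors can be controlled by a few choice probabilities, as the index sufficiency assumption of Dahl (2002) requires. With the first-best probability, the assumption holds in every sector if and only if choices are multinomial logit and each outcome error depends on the choice errors through one particular scalar. We also find all the choice models that it permits once the retention probability is added. In the Roy model with normal earnings shocks and arbitrary tastes, even the mean selection bias depends on the omitted probabilities unless specific covariances vanish. With independent and identically distributed rival sectors, we obtain the exact minimal dimension of a control function for the distribution of earnings. Finally, no errors independent of the covariates generate the normal copula model of Lee (1983) with nonzero correlation.

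**Keywords:** Selection bias, control function, index sufficiency, Roy model, multinomial logit

**JEL-codes:** C14, C25, C34, J24

## 1 Introduction

Workers choose their occupation and location, and their earnings are observed only for the alternative chosen (Roy 1951). With two alternatives, the resulting selection bias is a function of one probability (Heckman 1979). With many, it is in general a function of all the choice probabilities, and a nonparametric correction (Das et al. 2003) quickly becomes infeasible. Dahl (2002) proposed to retain only one or two of them. His "index sufficiency" assumption has become a standard way to estimate Roy models with many sectors (see, for example, Ransom 2021).

It matters which models satisfy this assumption. First, the method is attractive because it appears to leave the error distribution unspecified. Second, it is often preferred to corrections derived from the multinomial logit, such as that of Dubin and McFadden (1984), precisely for this reason. Third, the dimension of the control function determines how much variation in the covariates is needed for identification.

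Three lines of work bear on the question. Lee (1983) reduced the selection problem to the joint distribution of the outcome error and a maximum order statistic, for which he specified a normal copula. Schmertmann (1994) showed that this implicitly restricts the covariances of the errors. Dahl (2002) instead let the joint distribution be an unknown function of the probability of the chosen sector, the "first-best" probability. In his application he added the probability of staying at home, the "retention" probability. He and Bourguignon et al. (2007), hereafter BFG, assessed the method by simulation. Most recently, Kim (2026) showed that the first-best probability suffices for the mean when the choice errors are independent Gumbel and the outcome error depends in mean only on the own-sector shock. For exchangeable errors he proposed low-dimensional approximations. This literature provides sufficient conditions and numerical evidence. To our knowledge, it does not say which models satisfy index sufficiency, or whether any other control function of low dimension is exact.

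Our contributions are the following. First, we characterize index sufficiency with the first-best probability, allowing arbitrary dependence among the errors. It forces multinomial logit choice probabilities, even if it is imposed only on a small open set of utility indices. Second, we characterize the choice models compatible with Dahl's two-probability specification. Third, we study the weaker condition that his estimator needs, which concerns only the conditional mean. We show that it fails in the lognormal Roy model for every distribution of tastes, apart from special covariance structures. Fourth, with independent sectors we bound from below the dimension of any control function for the distribution of earnings. The bound is attained when the rival sectors are identically distributed. Fifth, we show that Lee's model is not generated by any distribution of the errors.

Section 2 sets out the model and gives the two characterizations. Section 3 treats the Roy model, Section 4 considers Lee's specification, and Section 5 concludes. The longer proofs are in the Appendix.

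## 2 Econometric analysis

### 2.1 Model with multinomial selection

There are $m+1$ sectors, labeled $0,1,\dots,m$, with $m\ge2$. The model is:

$$Y=X'\beta_k+u_k\quad\text{if }D=k,\qquad D=\arg\max_j\{v_j(Z)+e_j\},\tag{1}$$

where $Y$ is the outcome, $D$ is the chosen sector, $Z$ is a vector of covariates that includes $X$, and $u$ and $e$ are vectors of unobservables.

**Assumption 1 (Random Utility).** *The vector $(u,e)$ is independent of $Z$, and $(e_j-e_0)_{j\ge1}$ has a density that is positive almost everywhere on $\mathbb R^m$.*

We maintain this assumption and treat the vector of indices $v$ as an argument in $\mathbb R^{m+1}$. Throughout, $\mathcal V$ is a nonempty, open and connected set of indices that is unchanged by adding a common constant to all coordinates. Let $\iota_k$ be the $k$th unit vector, $p_j(v)$ the probability of choosing $j$, and $p_S=(p_j)_{j\in S}$.

The map $v\mapsto p(v)$ is a homeomorphism from $\mathbb R^{m+1}$, modulo common constants, onto the open simplex (Hotz and Miller 1993, Norets and Takahashi 2013). The same is true when only a subset of the sectors is available.

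Lee's maximum order statistic is:

$$M_k(v)=\max_{j\ne k}(v_j+e_j)-(v_k+e_k),\qquad\text{so that}\qquad \mathbb P(M_k(v)\le t)=p_k(v+t\iota_k).$$

Sector $k$ is chosen when $M_k(v)\le0$. For a set of sectors $S$ containing $k$, we consider two conditions on $\mathcal V$.

- *Index sufficiency*, or IS$(k,S)$: the joint distribution of $(u_k,M_k(v))$ is a function of $p_S(v)$.
- *Mean index sufficiency*, or MIS$(k,S)$: $u_k$ is integrable and $\lambda_k(v):=\mathbb E[u_k\mid M_k(v)\le0]$ is a function of $p_S(v)$.

The first is the assumption of Dahl (2002) and BFG. The second is the consequence used in estimation. By the inversion of $p$, neither is restrictive when $S$ omits at most one sector.

Define the surplus $W(v)=\mathbb E[\max_j(v_j+e_j)-\max_je_j]$, which is finite without moment conditions. It is continuously differentiable with $\nabla W=p$ (McFadden 1981), and adding a constant to all the indices adds the same constant to $W$. As in Arcidiacono and Miller (2011), let $\psi_k=W-v_k$.

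**Lemma 1 (Surplus).** *If $M_k(v)$ and $M_k(\tilde v)$ have the same distribution, then $\psi_k(v)=\psi_k(\tilde v)$.*

To see this, note that $W(v+t\iota_k)-W(\tilde v+t\iota_k)$ has zero derivative in $t$. By bounded convergence, it tends to $v_k-\tilde v_k$ as $t\to\infty$. Setting $t=0$ proves the lemma.

We also need to remove sectors from the choice set, which we do by setting their indices to $-\infty$.

**Lemma 2 (Removal of Sectors).** *If IS$(k,S)$ or MIS$(k,S)$ holds on $\mathbb R^{m+1}$, then it holds on the set of all $v\in[-\infty,\infty)^{m+1}$ for which $v_k$ and at least one other coordinate are finite.*

### 2.2 Model with the first-best probability

**Theorem 1 (First-Best Probability).**

*(a) If IS$(k,\{k\})$ holds on $\mathcal V$ for every $k$, then there are $\sigma>0$ and $\alpha\in\mathbb R^{m+1}$ such that, on $\mathcal V$:*

$$p_k(v)=\frac{\exp\{(v_k+\alpha_k)/\sigma\}}{\sum_j\exp\{(v_j+\alpha_j)/\sigma\}},\qquad k=0,\dots,m.\tag{2}$$

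*(b) IS$(k,\{k\})$ holds on $\mathbb R^{m+1}$ for every $k$ if and only if (2) holds on $\mathbb R^{m+1}$ and each $u_k$ is independent of $(e_j-e_k)_{j\ne k}$ conditional on:*

$$R_k=\sum_{j\ne k}\exp\{[(e_k-\alpha_k)-(e_j-\alpha_j)]/\sigma\}.$$

The assumption is therefore parametric on the choice side. It implies the independence of irrelevant alternatives, which involves the choices alone. Part (b) identifies the freedom that remains, which is the conditional distribution of $u_k$ given one scalar control variable.

The theorem extends to arbitrary sets of probabilities through Lemma 2. We apply part (a) after removing the sectors outside a set $\mathcal T$.

**Corollary 1.** *Let $\mathcal T$ contain at least three sectors. Suppose that, for each $k\in\mathcal T$, IS$(k,S_k)$ holds on $\mathbb R^{m+1}$ and $S_k\cap\mathcal T=\{k\}$. Then the choice among the sectors in $\mathcal T$ alone is multinomial logit.*

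Suppose each sector uses at most $q$ probabilities besides its own, and link two sectors when either uses the probability of the other. This graph has average degree at most $2q$. By Turán's theorem, it has at least $(m+1)/(2q+1)$ mutually unlinked sectors. Hence the corollary applies to every such specification once $m\ge4q+2$.

### 2.3 Model with the retention probability

Let sector 0 be the home location, and let movers to $k\ge1$ use $S_k=\{k,0\}$. This is a restriction when $m\ge3$.

**Assumption 2 (Smoothness).** *The function $p$ is twice continuously differentiable, and $\partial p_j/\partial v_i<0$ for $i\ne j$.*

**Theorem 2 (Retention Probability).** *Let $m\ge3$ and let Assumption 2 hold.*

*(a) The distribution of $M_k(v)$ is a function of $(p_k,p_0)$ on $\mathbb R^{m+1}$ for every $k\ge1$ if and only if:*

$$v_k+\alpha_k-W(v)=\sigma\log p_k+\chi(p_0)+\mathbf 1\{k=j\}\,\zeta(p_j/p_0),\qquad k=1,\dots,m,\tag{3}$$

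*for some $\sigma>0$, constants $\alpha_k$, destination $j\ge1$, threshold $\bar x\in[0,\infty]$, and functions $\chi$ and $\zeta$ such that:*

$$\zeta(x)=0\ \text{ if }x\le\bar x,\qquad \chi(p_0)=0\ \text{ if }(1-p_0)/p_0>\bar x.$$

*(b) The condition in (a) holds together with the condition that the distribution of $M_0(v)$ is a function of $p_0$ if and only if (3) holds with $\bar x=\infty$.*

These conditions are necessary for index sufficiency whatever the outcome errors are. They are sufficient when $u$ is independent of $e$, so no further restriction on choices can be deduced.

When $\bar x=\infty$, the decision to move is unrestricted, but movers choose among destinations by a logit that does not depend on $v_0$. The case $\bar x=0$ includes the nested logit in which one destination shares a nest with the home location. In every case, all destinations except at most one have logit odds relative to each other.

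## 3 Selection in the Roy model

### 3.1 Corrections for the mean

Mean index sufficiency for one sector does not by itself restrict choices. Let $\eta=(e_j-e_k)_{j\ne k}$ have density $f$, and let $\tilde f$ be the density of the coordinatewise maximum of two independent copies of $\eta$. The outcome error $u_k=\tilde f(\eta)/f(\eta)-1$ gives $\lambda_k=p_k-1$ in any choice model. The relevant question is whether the condition can hold when the errors have the structure of a Roy model.

**Assumption 3 (Normal Earnings Shocks).** *We have $e=\varepsilon+w$, where $(u_k,\varepsilon)$ is jointly normal with mean zero and independent of $w$. The covariance matrix of $(\varepsilon_j-\varepsilon_k)_{j\ne k}$ is nonsingular.*

The tastes $w$ can have any joint distribution and need not have moments. The case $w=0$ is the multinomial probit. Define $c_j=\operatorname{Cov}(u_k,\varepsilon_k-\varepsilon_j)$.

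**Theorem 3 (Mean Index Sufficiency).** *Let Assumption 3 hold, and let $S$ omit at least two sectors. If MIS$(k,S)$ holds on some $\mathcal V$, then $c_a=0$ for every $a\notin S$. In particular, MIS$(k,\{k\})$ holds if and only if $\lambda_k\equiv0$.*

Consider the lognormal Roy model, in which $\varepsilon=u$ has a nonsingular covariance matrix $\Sigma$. Then $c_a=\Sigma_{kk}-\Sigma_{ka}$. This is positive if the earnings shocks are uncorrelated or have equal variances. For general $\Sigma$, the coefficient for sectors $(k,a)$ and that for $(a,k)$ sum to $\operatorname{Var}(u_k-u_a)>0$, so they cannot both vanish. This gives:

**Corollary 2.** *In the lognormal Roy model, for every distribution of tastes and every $\mathcal V$:*

*(a) If the earnings shocks are uncorrelated or have equal variances, MIS$(k,S)$ holds if and only if $S$ omits at most one sector.*

*(b) For any $\Sigma$, MIS$(k,\{k\})$ holds in at most one sector. If $m\ge3$, MIS$(k,\{k,0\})$ holds for at most one $k\ge1$.*

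When the condition fails, there are $v,\tilde v\in\mathcal V$ with the same $p_S$ and different $\lambda_k$. If a binary regressor moves the indices from $v$ to $\tilde v$, a regression that controls for $p_S$ adds $\lambda_k(\tilde v)-\lambda_k(v)$ to its coefficient.

The nonsingularity in Assumption 3 cannot be dropped. If $e_k=u_k$ is normal and the rival shocks are independent standard Gumbel, independent of $u_k$, then $\lambda_k$ is a nonzero function of $p_k$.

### 3.2 Control functions of arbitrary form

A subset of the probabilities is only one way of reducing the dimension. We call a continuous map $\tau:\mathcal V\to\mathbb R^d$ a *control function* for sector $k$ if the distribution of $u_k$ conditional on $D=k$ is a function of $\tau(v)$. This is what is needed to correct the entire distribution of earnings. The vector of index differences is always a control function, with $d=m$.

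**Assumption 4 (Independent Sectors).** *We have $e_k=u_k+w_k$, and $u_k$, $w_k$ and the $e_j$, $j\ne k$, are mutually independent. The error $u_k$ has a positive density, the characteristic function of $w_k$ has no zeros, and each $e_j$, $j\ne k$, has a positive continuous density.*

Let $F_j$ be the distribution function of $e_j$, and let $r_j=F_j'/F_j$ be its reversed hazard. Let $n_j\le\infty$ be the dimension of the linear span of the translates of $r_j$.

**Theorem 4 (Minimal Dimension).** *Let Assumption 4 hold.*

*(a) Every control function on any $\mathcal V$ has dimension $d\ge\min\{m,\min_{j\ne k}n_j\}$.*

*(b) This bound is attained if the $e_j$, $j\ne k$, are identically distributed.*

*(c) We have $n_j=1$ if and only if $e_j$ is Gumbel. We have $n_j=\infty$ unless $r_j$ is an exponential polynomial. In particular, $n_j=\infty$ if $e_j$ is logistic, or is the sum of a nondegenerate normal variable and an independent variable.*

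With identically distributed rivals, a scalar control function thus exists only in the Gumbel case. The distribution $F(t)=\exp(-e^{-t}-e^{-2t})$ needs two indices for every $m\ge2$. With independent normal earnings shocks and independent tastes, no reduction at all is possible under Assumption 4. In particular, fewer than $m$ symmetric polynomials of the probabilities, as used by Kim (2026) to approximate the mean, cannot correct the distribution exactly.

## 4 Comparison with Lee (1983)

Lee transforms $u_k$ and $M_k(v)$ into standard normal variables using their distribution functions. He assumes that the transformed pair is bivariate normal, with a correlation $\rho$ that does not depend on $v$. With two sectors this defines a distribution of the errors. With more, it places a separate requirement on the same distribution for each $v$.

**Theorem 5 (Normal Copula).** *Under Assumptions 1 and 2, Lee's specification with $0<|\rho|<1$ does not hold for any sector on any $\mathcal V$.*

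The proof is short. Let $\tilde u$ be the transformed outcome error, and let $\Phi$ and $\phi$ be the standard normal distribution function and density. For every bounded interval $B$, the specification gives:

$$\mathbb P(\tilde u\in B,\,M_k(v)\le0)=\int_B C_y(p_k(v))\,\phi(y)\,dy,\qquad C_y(p)=\Phi\left(\frac{\Phi^{-1}(p)-\rho y}{\sqrt{1-\rho^2}}\right).$$

Fix two distinct sectors $a,b\ne k$. The left side is the expectation of $\mathbf 1\{\tilde u\in B\}\prod_{j\ne k}\mathbf 1\{e_j-e_k\le v_k-v_j\}$, so its mixed second differences in $(v_a,v_b)$ are nonnegative. We differentiate the right side, shrink $B$ to a point $y$, and divide by $C_y'(p_k)>0$. With $z=\Phi^{-1}(p_k)$, this yields:

$$\frac{\partial^2p_k}{\partial v_a\partial v_b}+\frac{\rho\,(y-\rho z)}{(1-\rho^2)\,\phi(z)}\,\frac{\partial p_k}{\partial v_a}\frac{\partial p_k}{\partial v_b}\ge0\qquad\text{for all }y\in\mathbb R.$$

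The product of the first derivatives is positive, so the inequality fails as $\rho y\to-\infty$. This proves the theorem.

The result covers the multinomial logit, for which the specification was proposed. It shows that Lee's likelihood is not that of any model of the form (1). His two-step estimator uses only a parametric form of MIS$(k,\{k\})$, to which Theorem 3 applies.

## 5 Conclusions

We have characterized index sufficiency with the first-best probability, and the choice models that it permits with the retention probability. Both impose a logit structure on choices. The weaker condition on the mean fails in the lognormal Roy model regardless of tastes, outside special covariance structures. With independent and identically distributed rivals, the dimension needed to correct the distribution of earnings is determined by their reversed hazard.

These results concern exact validity when the indices vary over an open set, or over all of $\mathbb R^{m+1}$ in Theorems 1(b) and 2 and Corollary 1. They do not measure the size of the resulting bias, which may be small, as the simulations of BFG suggest. We have also not characterized mean index sufficiency in Roy models with nonnormal earnings shocks.

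## Appendix

### A Proof of Lemma 2

Take $v$ in the enlarged set. Let $v^n\in\mathbb R^{m+1}$ satisfy $v^n_k=v_k$ and:

$$p_j(v^n)=\Big(1-\frac1n\Big)p_j(v)+\frac1{n(m+1)},\qquad j=0,\dots,m.$$

Let $\bar v\in[-\infty,\infty]^{m+1}$ be a limit point of $v^n$. No coordinate of $\bar v$ is $+\infty$, because $p_k(v^n)\to p_k(v)>0$. Bounded convergence then gives $p(\bar v)=p(v)$. A sector has positive probability exactly when its index is finite, so $\bar v$ and $v$ are finite on the same set of sectors. The inversion of $p$ on that set gives $\bar v=v$.

Hence $v^n\to v$ and $M_k(v^n)\to M_k(v)$ pointwise. The limit has no atom at zero. Therefore $(u_k,M_k(v^n))$ converges in distribution to $(u_k,M_k(v))$, and $\lambda_k(v^n)\to\lambda_k(v)$ when $u_k$ is integrable.

If $p_S(\tilde v)=p_S(v)$, the same construction gives $\tilde v^n$ with $p_S(\tilde v^n)=p_S(v^n)$. We apply the hypothesis to $v^n$ and $\tilde v^n$ and take limits. ∎

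### B Proof of Theorem 1

**Part (a).** By Lemma 1, $v_k-W(v)$ is a function of $p_k(v)$ on $\mathcal V$. Both quantities are continuous and strictly increasing in $v_k$. The function is therefore continuous and strictly increasing near each point of the open interval $p_k(\mathcal V)$, and hence on the whole interval. Denote its inverse by $h_k$, so that:

$$p_k(v)=h_k(v_k-W(v)).$$

Let $\tilde h_k$ be a primitive of $h_k$. Since $\nabla W=p$:

$$\frac{\partial}{\partial v_j}\sum_k\tilde h_k(v_k-W(v))=p_j-p_j\sum_kp_k=0.$$

Thus $\sum_kg_k(p_k)$ is constant on the open connected set $p(\mathcal V)$, where $g_k=\tilde h_k\circ h_k^{-1}$ is continuous and strictly increasing.

Take distinct sectors $a,b,i$, and transfer a small probability $s$ from $i$ to $a$ or from $i$ to $b$. Near any point of $p(\mathcal V)$:

$$g_a(p_a+s)-g_a(p_a)=g_i(p_i)-g_i(p_i-s)=g_b(p_b+s)-g_b(p_b).$$

Because $p_i$ can adjust, $p_a$ and $p_b$ vary independently. The common value therefore depends only on $s$. It is additive and continuous in $s$, so all the $g_k$ are locally affine with a common slope. By connectedness, this slope is a single constant $\sigma>0$.

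It follows that $\tilde h_k-\sigma h_k$ is constant. Hence $h_k$ is differentiable and $\sigma h_k'=h_k$, so that $h_k(t)=\exp\{(t+\alpha_k)/\sigma\}$. As the probabilities sum to one, (2) follows.

**Part (b).** By part (a), we can assume that (2) holds everywhere. Fix $k$ and define, for $j\ne k$:

$$\omega_j=\exp\{[(e_k-\alpha_k)-(e_j-\alpha_j)]/\sigma\},\qquad s_j(v)=p_j(v)/p_k(v).$$

Write $|s|=\sum_js_j$. The vector $s(v)$ ranges over $(0,\infty)^m$, with $|s(v)|=1/p_k(v)-1$, and:

$$\{M_k(v)\le t\}=\{\omega\ge e^{-t/\sigma}s(v)\}.$$

Hence IS$(k,\{k\})$ holds if and only if, for every Borel set $B$, the probability $\mathbb P(u_k\in B,\omega\ge s)$ depends on $s$ only through $|s|$.

Measures with this property are the $\ell_1$-norm symmetric measures studied by McNeil and Nešlehová (2009). The fact that we need has a direct proof. Let $f_B$ be the density of the measure $\mathbb P(u_k\in B,\omega\in\cdot)$. If $f_B$ is a function of $|s|$, so is its integral over the orthant with corner $s$. Conversely, suppose that this integral is a function of $|s|$. By inclusion and exclusion, the mass of a cube with lower corner $s$ and side $\ell$ depends only on $(|s|,\ell)$. Lebesgue's differentiation theorem then shows that $f_B$ is almost everywhere a function of $|s|$.

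Finally, $\mathbb P(\omega\ge s)=1/(1+|s|)$, so $\omega$ has density $m!/(1+|s|)^{m+1}$. Dividing $f_B$ by this density, the condition says that $\mathbb P(u_k\in B\mid\omega)$ is a function of $|\omega|=R_k$. This is the stated conditional independence. ∎

### C Proof of Theorem 2

The Jacobian $L$ of $p$ is symmetric, with negative off-diagonal entries and zero row sums. Its kernel therefore consists of the constant vectors, and $\psi=(\psi_0,\dots,\psi_m)$ is a twice continuously differentiable function of $p$ on the open simplex. We write $\partial_\delta$ for the derivative with respect to $p$ in a direction $\delta$ whose coordinates sum to zero, and set $\delta_{ab}=\iota_a-\iota_b$.

The vector $-\psi(p)$ generates the probabilities $p$ and satisfies $W(-\psi(p))=0$. Differentiating this identity gives the first equation in:

$$p\cdot\partial_\delta\psi=0,\qquad \tilde\delta\cdot\partial_\delta\psi=\delta\cdot\partial_{\tilde\delta}\psi.\tag{C.1}$$

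The first equation implies $\partial_\delta(p\cdot\psi)=\delta\cdot\psi$, and the second follows from the symmetry of second derivatives.

The vector $z=-\partial_{\delta_{ab}}\psi$ solves $Lz=\delta_{ab}$. It is not constant, and $(Lz)_i>0$ at any coordinate $i$ where $z$ is largest. The only such coordinate is therefore $a$, which means that:

$$\partial_{\delta_{ab}}(\psi_i-\psi_a)>0\quad\text{for }i\ne a.\tag{C.2}$$

The distribution function of $M_k$ is the derivative of $t\mapsto W(-\psi(p)+t\iota_k)$, and this function vanishes at $t=0$. The sets on which $(p_k,p_0)$ is constant are convex, with directions spanned by the $\delta_{ab}$ for $a,b\notin\{0,k\}$. The condition in part (a) for sector $k$ is thus equivalent to:

$$p(v+t\iota_k)\cdot\partial_{\delta_{ab}}\psi(p(v))=0\quad\text{for all }v,\ t,\text{ and distinct }a,b\notin\{0,k\}.\tag{C.3}$$

We use the coordinates $x_a=p_a/p_0$, $a\ge1$, which range over $(0,\infty)^m$. We write $s=\sum_ax_a=(1-p_0)/p_0$. Below, $a$, $b$ and $k$ always denote distinct destinations.

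**Step 1: A separable representation.** Suppose that the condition in (a) holds. By Lemma 1, $\psi_k$ is a function of $(p_k,p_0)$. Taking $\tilde\delta=\iota_k-p$ in (C.1) gives:

$$\partial_{\iota_k-p}(\psi_a-\psi_b)=\partial_{\delta_{ab}}\psi_k-p\cdot\partial_{\delta_{ab}}\psi=0.$$

A move in the direction $\iota_k-p$ changes only $x_k$. Hence $\varphi_{ab}:=\psi_b-\psi_a$ depends only on $(x_a,x_b)$.

Since $\varphi_{ab}=\varphi_{ak}-\varphi_{bk}$, we have $\partial\varphi_{ab}/\partial x_a=\partial\varphi_{ak}/\partial x_a$. This derivative is therefore a function $A_a'$ of $x_a$ alone, the same for all $b$. Choosing the constants of integration suitably gives $\varphi_{ab}=A_a(x_a)-A_b(x_b)$.

It follows that $c:=\psi_k+A_k(x_k)$ is the same for all $k\ge1$. For each $k$ it is a function of $(p_k,p_0)$, so its derivative along every $\delta_{ab}$ vanishes. Thus:

$$\psi_a=c(p_0)-A_a(p_a/p_0),\qquad a=1,\dots,m,\tag{C.4}$$

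where $c$ and the $A_a$ are twice continuously differentiable.

**Step 2: Consequences of the representation.** This step uses only (C.4). By (C.2), $A_a'>0$.

We also have $A_a(x_a)\to-\infty$ as $x_a\to0$. To see this, hold the other coordinates of $x$ fixed. Then $p_b$ stays away from zero, so every $v_i-v_b$ is bounded above. If $v_a-v_b=A_a(x_a)-A_b(x_b)$ were bounded below, Assumption 1 would keep $p_a$ away from zero as well.

Define $\gamma_a(x_a)=x_aA_a'(x_a)$ and $\kappa(s)=p_0c'(p_0)$. From (C.1) and (C.4):

$$d\psi_0=\sum_a\gamma_a(x_a)\,dx_a-s\,c'(p_0)\,dp_0.\tag{C.5}$$

Let $\mu=\psi_0-c(p_0)$. Using $dp_0=-p_0^2\,ds$, we obtain:

$$v_a-v_0=A_a(x_a)+\mu,\qquad d\mu=\sum_a[\gamma_a(x_a)+\kappa(s)]\,dx_a.\tag{C.6}$$

Let $x(t)$ and $\mu(t)$ be the values at $v+t\iota_k$, with $x=x(0)$. Since $v_a-v_0$ and $v_b-v_0$ do not change with $t$:

$$A_a(x_a(t))-A_a(x_a)=A_b(x_b(t))-A_b(x_b)=\mu(0)-\mu(t).\tag{C.7}$$

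Along $\delta_{ab}$, the derivatives of $\psi_a$, $\psi_b$ and $\psi_0$ are $-A_a'/p_0$, $A_b'/p_0$ and $(\gamma_a-\gamma_b)/p_0$. Those of the other $\psi_i$ are zero. Hence (C.3) is equivalent to:

$$A_a'(x_a)\,[x_a(t)-x_a]=A_b'(x_b)\,[x_b(t)-x_b]\quad\text{for all }t.\tag{C.8}$$

Finally, using a dot for the derivative in $t$, we have at every point:

$$\dot\mu=0\iff\gamma_k(x_k)+\kappa(s)=0.\tag{C.9}$$

Indeed, (C.6) gives $\dot x_i=(\mathbf 1\{i=k\}-\dot\mu)/A_i'$. If $\dot\mu=0$, only $x_k$ moves, and the formula for $d\mu$ yields $\gamma_k+\kappa=0$. Conversely, if $\gamma_k+\kappa=0$, moving only $x_k$ at speed $1/A_k'$ raises $v_k-v_0$ at unit speed and leaves the other differences unchanged. By invertibility this motion is $\dot x$, and $\dot\mu=0$.

**Step 3: Necessity.** Let $y_a=1/A_a'$. Differentiate (C.7) and (C.8) twice at $t=0$ and subtract. This gives $A_a''\dot x_a^2=A_b''\dot x_b^2$. Since $\dot x_a=-\dot\mu/A_a'$ and $y_a'=-A_a''/(A_a')^2$, equation (C.9) implies:

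$$[y_a'(x_a)-y_b'(x_b)]\,[\gamma_k(x_k)+\kappa(s)]=0\quad\text{for all }x.\tag{C.10}$$

We use the following consequence of $A_a(0+)=-\infty$. If $y_a'$ is constant on an interval with left endpoint zero, then the intercept of $y_a$ is zero. Hence $\gamma_a=1/y_a'$ is a positive constant on that interval.

*Case 1.* Suppose that $y_a'(x_a)=y_b'(x_b)$ for all pairs of destinations and all arguments. Then all the $y_a'$ equal one constant, so $\gamma_a\equiv\sigma$ and $A_a(x_a)=\sigma\log x_a-\alpha_a$. Equation (C.4) is then (3) with $\bar x=\infty$.

*Case 2.* Suppose that $y_a'(x_a^\circ)\ne y_b'(x_b^\circ)$ for some $a$, $b$, $x_a^\circ$ and $x_b^\circ$. The inequality persists for $x_a$ near $x_a^\circ$. For such $x_a$ and for $x_b=x_b^\circ$, equation (C.10) gives $\gamma_k(x_k)=-\kappa(s)$ for every $k\notin\{0,a,b\}$, whatever the remaining coordinates are. Varying $x_a$ shows that $\kappa$ is locally constant at every $s>x_a^\circ+x_b^\circ$. Therefore:

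$$\kappa=-\sigma\ \text{ on }(x_a^\circ+x_b^\circ,\infty),\qquad\gamma_k\equiv\sigma\ \text{ for }k\notin\{0,a,b\}.\tag{C.11}$$

Here $\sigma=-\lim_{s\to\infty}\kappa(s)$ is positive and does not depend on the pair or on the points chosen.

Fix $k\notin\{0,a,b\}$, so that $y_k'\equiv1/\sigma$. At least one of $a$ and $b$, say $j$, has $y_j'\not\equiv1/\sigma$. Define:

$$\bar x=\inf\{x_j:y_j'(x_j)\ne1/\sigma\}.$$

We apply (C.11) to the pair $(j,k)$, with $x_j^\circ$ arbitrarily close to $\bar x$ and $x_k^\circ$ arbitrarily small. This shows that $\kappa=-\sigma$ on $(\bar x,\infty)$ and that $\gamma_i\equiv\sigma$ for every $i\ne j$. By the consequence noted above, we also have $\gamma_j=\sigma$ on $(0,\bar x]$.

Hence $A_i(x_i)=\sigma\log x_i-\alpha_i+\mathbf 1\{i=j\}\zeta(x_i)$, with $\zeta=0$ on $(0,\bar x]$. Moreover, $\chi(p_0)=-\sigma\log p_0-c(p_0)$ satisfies $p_0\chi'(p_0)=-\sigma-\kappa(s)$, so it is constant when $s>\bar x$. Absorbing this constant into the $\alpha_i$ gives (3).

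**Step 4: Sufficiency.** Equation (3) gives (C.4), with $\gamma_i\equiv\sigma$ for $i\ne j$, $\gamma_j=\sigma$ on $(0,\bar x]$, and $\kappa=-\sigma$ on $(\bar x,\infty)$. We must verify (C.8).

Suppose first that $\gamma_a=\gamma_b=\sigma$ along the whole path $x(t)$. Then (C.7) gives $x_a(t)/x_a=x_b(t)/x_b$, which is (C.8).

The only other possibility, up to exchanging $a$ and $b$, is that $a=j$ and $x_j(t)>\bar x$ for some $t$. In that case $k\ne j$, so $\gamma_k\equiv\sigma$. Wherever $x_j(t)>\bar x$ we have $s>\bar x$, so $\dot\mu=0$ by (C.9), and thus $\dot x_j=0$. By continuity, $x_j(t)$ is constant for all $t$. By (C.7), so is $x_b(t)$, and both sides of (C.8) vanish. This proves part (a).

**Step 5: Stayers.** If the distribution of $M_0$ is a function of $p_0$, Lemma 1 shows that $\psi_0$ is a function of $s$. Equation (C.5) then forces all the $\gamma_a$ to equal one constant, which is Case 1.

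Conversely, suppose that (3) holds with $\bar x=\infty$. Then (C.5) shows that $\psi_0$ is a function of $p_0$. Let $I=\sigma\log\sum_{k\ge1}\exp\{(v_k+\alpha_k)/\sigma\}$. Equation (3) gives:

$$v_0-I=-\psi_0-\sigma\log(1-p_0)-\chi(p_0)=:g(p_0).$$

Varying $v_0$ alone shows that $g$ is a strictly increasing bijection from $(0,1)$ onto $\mathbb R$. Hence $p_0(v+t\iota_0)=g^{-1}(g(p_0(v))+t)$, which is a function of $t$ and $p_0(v)$. ∎

### D Proof of Theorem 3

We use two standard facts. First, the convolution of a bounded function on $\mathbb R$ with a normal density of variance $s^2>0$ extends to an entire function, bounded in modulus by a constant times $\exp\{(\operatorname{Im}z)^2/(2s^2)\}$. Second, by Hadamard's factorization theorem, an entire function with this bound and no zeros is the exponential of a polynomial of degree at most two. The second fact is also the main tool in the decomposition theorem of Cramér (1936).

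**Step 1: Reduction to three sectors.** For $j\ne k$, let $\eta_j=e_j-e_k$ and $x_j=v_k-v_j$. Define $P(x)=\mathbb P(\eta\le x)$ and $N(x)=\mathbb E[u_k\mathbf 1\{\eta\le x\}]$, so that $p_k=P$ and $\lambda_k=N/P$.

Reweighting by $\exp\{\theta u_k-\theta^2\operatorname{Var}(u_k)/2\}$ shifts $\eta$ by $-\theta c$, and so turns $P(x)$ into $P(x+\theta c)$. Differentiating at $\theta=0$ gives Stein's identity:

$$N(x)=\sum_{j\ne k}c_j\,\frac{\partial P(x)}{\partial x_j}.\tag{D.1}$$

The same formula holds after removing sectors.

The choice probabilities are Gaussian convolutions of bounded functions and hence real analytic. The density of $\eta$ is positive, so Assumption 2 holds. Thus $p$ has an analytic inverse, and $\lambda_k$ is an analytic function of $p$ on the open simplex.

Take distinct $a,b\notin S$. The derivative of $\lambda_k$ in the direction $\iota_a-\iota_b$ vanishes on the open set $p(\mathcal V)$, and therefore everywhere. Mean index sufficiency thus holds on $\mathbb R^{m+1}$ for the set of all sectors other than $a$ and $b$. By Lemma 2, there is a single function $\Psi$ such that $N=\Psi(P)$ for each of the choice sets $\{k,a\}$, $\{k,b\}$ and $\{k,a,b\}$.

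**Step 2: A location family.** Let $F_a$ and $F_b$ be the distribution functions of $\eta_a$ and $\eta_b$. The two binary choice sets and (D.1) give:

$$\Psi(p)=c_aF_a'(F_a^{-1}(p))=c_bF_b'(F_b^{-1}(p)),\qquad 0<p<1.$$

Hence $c_a$ and $c_b$ are either both zero or of the same strict sign. Suppose the latter. After changing the sign of $u_k$ if necessary, both are positive.

The function $G(t)=F_a(c_at)$ satisfies $G'=\Psi(G)>0$. Now consider the choice set $\{k,a,b\}$. By (D.1), the function $t\mapsto P(x_a+c_at,x_b+c_bt)$ satisfies the same differential equation, so it is a translate of $G$. Taking $x_a=0$ and $x_b=z$:

$$P(c_at,z+c_bt)=G(t+A(z)),\qquad A(z):=G^{-1}(P(0,z)).$$

The left side is the distribution function of:

$$Q(z)=\max\{\eta_a/c_a,\ (\eta_b-z)/c_b\}.$$

Thus $Q(z)$ has the same distribution as $\eta_a/c_a-A(z)$. The function $A$ is smooth and strictly increasing. It is also negative, because $P(0,z)<F_a(0)=G(0)$.

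**Step 3: A contradiction.** Let $\vartheta$ be the characteristic function of $\eta_a/c_a$, and choose $\theta\ne0$ with $\vartheta(\theta)\ne0$. For real $z$:

$$\varphi_\theta(z):=\mathbb E\,e^{i\theta Q(z)}=\vartheta(\theta)\,e^{-i\theta A(z)}.\tag{D.2}$$

By Assumption 3, we can write $\eta_b=\tilde\eta_b+\nu$, where $\nu$ is a nondegenerate normal variable independent of $(\eta_a,\tilde\eta_b)$. Specifically, $\nu$ is the residual from the regression of $\varepsilon_b-\varepsilon_k$ on $\varepsilon_a-\varepsilon_k$. The variables $z$ and $\nu$ enter $Q(z)$ only through $z-\nu$. Therefore $\varphi_\theta$ and $\varphi_{-\theta}$ are Gaussian convolutions of bounded functions, and extend to entire functions with the bound above.

By (D.2), $\varphi_\theta\varphi_{-\theta}=|\vartheta(\theta)|^2$ on the real line, and hence on the complex plane. So $\varphi_\theta$ has no zeros and is the exponential of a polynomial. Its logarithmic derivative on the real line is $-i\theta A'$, which makes $A$ a polynomial. But a strictly increasing polynomial is not bounded above.

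We conclude that $c_a=c_b=0$. As $a$ and $b$ were any two omitted sectors, the first claim follows. The second follows from the first and (D.1). ∎

### E Proof of Theorem 4

Translation invariant spaces of finite dimension play the same role here as in the theory of sufficient statistics for location families (Dynkin 1951, Ferguson 1962).

Let $x_j=v_k-v_j$, and let $H_x(t)=\prod_{j\ne k}F_j(t+x_j)$. The density of $u_k$ conditional on $D=k$ equals its unconditional density multiplied by:

$$\frac{K_x(y)}{p_k(v)},\qquad K_x(y)=\mathbb E\,H_x(y+w_k).$$

The function $K_x$ is continuous and tends to one as $y\to\infty$. The conditional distribution therefore determines $p_k(v)$ and $K_x$. Now $K_x$ is the convolution of $H_x$ with the distribution of $-w_k$, whose characteristic function has no zeros. Hence $K_x$ determines $H_x$. Conversely, $H_x$ determines the conditional distribution. A continuous map $\tau$ is thus a control function if and only if $H_x$ is a function of $\tau(v)$.

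**Part (a).** We first show that the translates $r_j(\cdot+x_j)$, with $x_j$ in any open interval, span a space of dimension $n_j$. This is clear if their span has infinite dimension. Otherwise, choose an open subinterval for which the span $E$ has the smallest dimension. All its open subintervals have the same span, so $E$ is invariant under small translations and hence under all translations. Thus $E$ contains every translate of $r_j$, which proves the claim.

Let $n=\min\{m,\min_jn_j\}$, and select $n$ rivals, labeled $j_1,\dots,j_n$. Take an open box of values of $x$ arising from $\mathcal V$. By the claim, we can choose $x_{j_1},\dots,x_{j_n}$ successively within the box so that the functions $r_{j_l}(\cdot+x_{j_l})$ are linearly independent. There are then points $t_1,\dots,t_n$ for which the matrix with entries $r_{j_l}(t_i+x_{j_l})$ is nonsingular.

This matrix is the Jacobian of $(\log H_x(t_i))_{i\le n}$ with respect to $(x_{j_1},\dots,x_{j_n})$. By the inverse function theorem, $x\mapsto H_x$ is injective on a neighborhood in these $n$ coordinates, with the others held fixed. Any control function is therefore continuous and injective on an open subset of $\mathbb R^n$. Invariance of domain gives $d\ge n$.

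**Part (b).** Let $F$, $r$ and $n^*$ be the common values of $F_j$, $r_j$ and $n_j$. If $n^*\ge m$, take $\tau=x$. Otherwise, choose a basis $r(\cdot+a_i)$, $i=1,\dots,n^*$, of the span of the translates, and write:

$$r(t+z)=\sum_{i=1}^{n^*}\pi_i(z)\,r(t+a_i).$$

The coefficients $\pi_i$ are continuous, as they can be recovered linearly from the values of the left side at $n^*$ suitable points $t$. Integrating from $t$ to $\infty$ gives the same identity with $\log F$ in place of $r$. Hence:

$$\log H_x(t)=\sum_{i=1}^{n^*}\tau_i\log F(t+a_i),\qquad\tau_i=\sum_{j\ne k}\pi_i(x_j),$$

and $\tau$ is a control function of dimension $n^*$.

**Part (c).** If $n_j=1$, the positive continuous function $r_j$ is an exponential. It is decreasing, because it is integrable at $+\infty$. Then $F_j(t)=\exp(-\int_t^\infty r_j)$ is Gumbel. The converse is immediate.

Every member of a finite-dimensional, translation invariant space of continuous functions on $\mathbb R$ is an exponential polynomial (Anselone and Korevaar 1964). So if $n_j<\infty$, then $r_j$ is entire and $F_j$ extends to an entire function without zeros. This excludes the logistic distribution, whose reversed hazard has poles.

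If $e_j$ has an independent nondegenerate normal component, then $F_j$ is a Gaussian convolution of a bounded function. If also $n_j<\infty$, the two facts at the start of Appendix D would make $\log F_j$ a polynomial. This is impossible, since $\log F_j$ is nonconstant and tends to zero at $+\infty$. ∎
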